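\documentclass[pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Strong-coupling transitions in three-dimensional $SO(N)$-symmetric
lattice Abelian Higgs models: Exact large-$N$ solution and proof of
first-order behavior at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional lattice Abelian Higgs model with a unit-length
$N$-component scalar field ${\bm z}$ and the $SO(N)$-invariant potential
$v|{\bm z}\cdot{\bm z}|^2$. Landau-Ginzburg-Wilson arguments predict that its
strong-coupling transition is of first order for all $v$ when $N\ge5$. We
compute the free energy per component, with a proven error $O(\ln N/N)$, and
find that the order of the large-$N$ transition depends on $v/N$. For
$KN^{3/4}(\ln N)^{1/4}\le -v\le N/7$, where $K$ is a constant, we prove that
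the model has a first-order transition at finite $N$. For $v/N>0$ and for
$v/N<-9/16$ the $N=\infty$ transition is instead continuous, and the latent
heat per component is at most of order $(\ln N/N)^{1/2}$. For $v/N$ slightly
above $-1/2$, a separate pairing transition precedes the breaking of the
global symmetry at $N=\infty$. We also obtain the two tensor order parameters
in the large-$N$ limit. No assumption on the dominant saddle point is made.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Charged scalars coupled to a $U(1)$ gauge field appear in the effective
theories of superconductors and quantum antiferromagnets. Their lattice
versions, the Abelian Higgs (AH) models, are the standard setting in which to
ask how gauge fluctuations affect a symmetry-breaking
transition~\cite{review}. For a scalar field with $N$ components, the answer
depends on $N$ and on the symmetry of the scalar potential.

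We consider the $SO(N)$-symmetric model of Bonati, Pelissetto, and
Vicari~\cite{BPV23,BPV24}. Unit vectors ${\bm z}_x\in{\mathbb C}^N$ live on
the sites of a periodic cubic lattice of even side $L$ and volume $V=L^3$, and
phases $\lambda_{xy}=\bar\lambda_{yx}$ live on the links. The Hamiltonian is
\begin{equation}
H=-2NJ\sum_{\langle xy\rangle}{\rm Re}\,(\lambda_{xy}\,\bar{\bm z}_x\cdot{\bm z}_y)
 +v\sum_x|{\bm z}_x\cdot{\bm z}_x|^2+\kappa\sum_P(1-{\rm Re}\,\lambda_P),
\label{ham}
\end{equation}
where $\lambda_P$ is the product of the phases around the plaquette $P$. The
strong-coupling limit is $\kappa=0$, where the compact and noncompact
formulations coincide. Our results hold uniformly for $0\le\kappa\le N$. The
breaking of the global symmetry is detected by the tensors
\begin{equation}
R^{ab}_x={\rm Re}\,(\bar z^a_xz^b_x)-\delta^{ab}/N,\qquad
T^{ab}_x={\rm Im}\,(\bar z^a_xz^b_x).
\end{equation}

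The strong-coupling transitions were classified in Refs.~\cite{BPV23,BPV24} by
means of Landau-Ginzburg-Wilson (LGW) theories for $R$ and $T$. A first-order
transition is predicted for $v<0$ and $N\ge3$, because of a cubic invariant.
It is also predicted for $v>0$ and $N\ge5$, because the theory for $T$ has no
stable perturbative fixed point~\cite{AKL13,sixloop}. Simulations with $N\le6$
support this classification~\cite{BPV24}, which is the one given in the
review~\cite{review}. For $v=0$, the translation-invariant large-$N$ saddle
point gives a continuous transition~\cite{PV19}. Simulations with $N\le100$
instead suggested a first-order transition that persists at
$N=\infty$~\cite{PV20}, and first-order behavior for all $N\ge3$ remains the
accepted picture~\cite{BMV26,BV26}. To our knowledge, for $v\neq0$ no
first-order transition of model~(\ref{ham}) has been proved to exist, and its
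large-$N$ limit has not been solved. Proofs for related models use a high
dimension~\cite{BC03} or strongly nonlinear interactions~\cite{ES05}.

In this paper we address both problems. Let $Z$ be the integral of $e^{-H}$
with the normalized invariant measures, and set
\begin{equation}
\gamma=-\frac vN,\qquad
f_N(J)=\lim_{L\to\infty}\frac{\ln Z}{NV},\qquad
\Delta_N(J)=f_N'(J^+)-f_N'(J^-).
\end{equation}
The function $f_N$ is convex, and we refer to it as the free energy. We call
$\Delta_N$ the latent heat per component. A first-order transition is a point
where $\Delta_N>0$. We prove the following statements.

\begin{enumerate}
\item[(A)] For $(J,\gamma)$ in any compact subset of
$(0,\infty)\times{\mathbb R}$,
\begin{equation}
|f_N(J)-f(J)|\le C\,\frac{\ln N}{N},\qquad f(J)=\max_{0\le q<1}F(J,q).
\label{main}
\end{equation}
The function $F$ is given in Eq.~(\ref{Fdef}), and $q$ represents the pair
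amplitude $|{\bm z}\cdot{\bm z}|$.

\item[(B)] There is a constant $K$ such that $f_N$ has a first-order
transition whenever
\begin{equation}
K\,N^{3/4}(\ln N)^{1/4}\le -v\le N/7 .
\label{window}
\end{equation}
At fixed $\gamma\in(0,1/7]$, its latent heat per component stays bounded away
from zero as $N\to\infty$.

\item[(C)] For $\gamma<0$ and for $\gamma>9/16$, the $N=\infty$ order
parameters vanish continuously at the symmetry-breaking transition. Moreover,
$\Delta_N(J)\le C(\ln N/N)^{1/2}$ on compact intervals of $J>0$.

\item[(D)] For $\gamma$ slightly smaller than $1/2$, the $N=\infty$ model has
a continuous pairing transition inside the $SO(N)$-symmetric region, followed
by symmetry breaking at larger $J$.
\end{enumerate}

Statement (B) establishes the predicted first-order behavior in the
window~(\ref{window}), in three dimensions and for the original Hamiltonian.
Statements (C) and (D) show that the LGW classification does not extend to
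$N=\infty$. They do not exclude a weak first-order transition at finite $N$.

Several ingredients have a long history. The spherical limit of vector models
goes back to Refs.~\cite{spherical}, and our determinant bound is a matrix
version of the diamagnetic inequality~\cite{BFS79}. The proof of (B) uses
chessboard estimates~\cite{FILS78} in the manner of Koteck\'y and
Shlosman~\cite{KS82}. The persistence of large-$N$ first-order transitions at
finite $N$ was argued for other models in Ref.~\cite{TS02}. Finally, our
variational problem resembles the saddle-point theory of nematic order in
ungauged magnets, where both simultaneous and split transitions were
found~\cite{FCKES12}.

We prove (A) and compute the order parameters in Sec.~\ref{sec2}.
Section~\ref{sec3} analyzes the $N=\infty$ phase diagram and proves (C) and
(D). Section~\ref{sec4} proves (B), and Sec.~\ref{sec5} contains our
conclusions. Two appendices collect the estimates on the lattice Green
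function and on the limit of small $\gamma$.

\section{The large-$N$ free energy}
\label{sec2}

\subsection{Definitions}

Let $\varepsilon(k)=2\sum_\mu\cos k_\mu$ and, for $s\ge6$,
\begin{equation}
W(s)=\int\frac{d^3k}{(2\pi)^3}\frac1{s-\varepsilon(k)},\qquad
\ell(s)=\int\frac{d^3k}{(2\pi)^3}\ln[s-\varepsilon(k)].
\end{equation}
The critical coupling of the spherical model is $J_c=W(6)=0.252731\ldots$ Let
$s(w)$ be the inverse of $W$ for $0<w<J_c$, and let $s(w)=6$ for $w\ge J_c$.
The spherical free energy is
\begin{equation}
\sigma(w)=\min_{s\ge6}\,[\,sw-1-\ln w-\ell(s)\,].
\end{equation}
The minimum is attained at $s(w)$, so that $\sigma'(w)=s(w)-1/w\in[0,6]$, and
$\sigma(0^+)=0$. We define
\begin{equation}
F(J,q)=\gamma q^2+\tfrac12\ln(1-q^2)+\tfrac12\sigma(w_+)+\tfrac12\sigma(w_-),
\qquad w_\pm=J(1\pm q).
\label{Fdef}
\end{equation}

We write $W_L$ and $\ell_L$ for the momentum sums on the finite lattice. One
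has $\ell_L(s)=\ln s-\sum_{n\ge1}\omega_n/(ns^n)$, where $\omega_n$ counts the
closed $n$-step walks from a given site of the torus. Since the torus has at
least as many closed walks as ${\mathbb Z}^3$, we have $\ell_L\le\ell$.
Throughout, $N\ge4$, and $C$ and $c$ denote positive constants that are
independent of $N$, $L$, and $\kappa$, and locally uniform in $(J,\gamma)$.

Let $X_x$ be the real $2\times N$ matrix with rows ${\rm Re}\,{\bm z}_x$ and
${\rm Im}\,{\bm z}_x$. The matrix $\Gamma_x=X_xX_x^t$ is determined by
${\bm z}_x\cdot{\bm z}_x$. Its eigenvalues are $(1\pm q_x)/2$, where
$q_x=|{\bm z}_x\cdot{\bm z}_x|$. We write $X_x=\Gamma_x^{1/2}Y_x$, so that
$Y_xY_x^t=1$. By $O(N)$ invariance, under the a priori measure $Y_x$ is a
uniformly distributed frame, independent of $\Gamma_x$. The complex number
${\bm z}_x\cdot{\bm z}_x$ has the fixed-trace Wishart density
\begin{equation}
\frac{N-1}{2\pi}\,(1-q_x^2)^{(N-3)/2}
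\label{wishart}
\end{equation}
on the unit disk. The hopping term of $-H$ equals
\begin{equation}
{\cal E}=NJ\tr X^t\Lambda X .
\end{equation}
Here $\Lambda$ is the symmetric $2V\times2V$ matrix whose block $\Lambda_{xy}$
is the rotation that represents $\lambda_{xy}$ if $x$ and $y$ are neighbors,
and is zero otherwise. Note that $\|\Lambda\|\le6$ and $|{\cal E}|\le6NJV$.

\subsection{Upper bound}
\label{upper}

Let ${\cal Z}(\{q_x\})$ be the weight obtained by integrating $e^{-H}$ at
fixed $q_x$, so that $Z=\int{\cal Z}\prod_xdq_x$. Set $d(q)=1/s(J(1-q))$. We
show that, for $L\ge L_0(N)$,
\begin{equation}
{\cal Z}\le(CN)^V\exp\Big\{(N-3)\Big[\sum_xF(J,q_x)
-\frac14\sum_{\langle xy\rangle}[d(q_x)-d(q_y)]^2\Big]\Big\}.
\label{ub}
\end{equation}

We fix all $\Gamma_x$ and $\lambda_{xy}$, and compare the frames with Gaussian
matrices by means of Jensen's inequality, a device known in random-matrix
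theory~\cite{Tropp}. Let $G_x$ be independent $2\times N$ matrices with
independent centered Gaussian entries of variance $1/N$. Then $G_x=M_xY_x$,
where $M_x=(G_xG_x^t)^{1/2}$ is independent of the uniform frame $Y_x$. The
averages of the powers of $M_x$ are multiples of the identity, with
$\E M_x^2=1$ and $\E M_x^4=1+3/N$. Since $\sqrt t\ge(3t-t^2)/2$ for $t\ge0$,
\begin{equation}
\E M_x=\nu,\qquad 1-\frac3{2N}\le\nu\le1,\qquad
\E\tr(M_x-1)^2\le\frac6N .
\label{moments}
\end{equation}

The eigenvalues of $2J\Gamma_x$ are $w_{x,\pm}=J(1\pm q_x)$. Let $S_x$ have
the same eigenvectors, with eigenvalues $s_{x,\pm}>6$, and let $S$ be the
block-diagonal matrix formed by the $S_x$. With
$\psi_x=(2J\Gamma_x)^{1/2}G_x$, Gaussian integration gives
\begin{equation}
\E\exp\Big\{\frac N2\tr\big[G^tG-\psi^t(S-\Lambda)\psi\big]\Big\}
=\Big[\det(S-\Lambda)\prod_xw_{x,+}w_{x,-}\Big]^{-N/2}.
\label{gauss}
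\end{equation}
At fixed frames, the average of the exponent over the $M_x$ is
$\nu^2{\cal E}+\frac N2\sum_{x,\pm}(1-s_{x,\pm}w_{x,\pm})$. Jensen's
inequality and $(1-\nu^2)|{\cal E}|\le18JV$ therefore imply
\begin{equation}
\ln\E_Y\,e^{\cal E}\le18JV+\frac N2\Big[\sum_{x,\pm}
(s_{x,\pm}w_{x,\pm}-1-\ln w_{x,\pm})-\ln\det(S-\Lambda)\Big].
\label{jensen}
\end{equation}

To bound the determinant, we set $D=S^{-1}$ and expand
\begin{equation}
-\ln\det(S-\Lambda)=-\sum_{x,\pm}\ln s_{x,\pm}
+\sum_{n\ge2}\frac1n\tr(D\Lambda)^n .
\end{equation}
The trace is a sum over closed walks $(x_1,\ldots,x_n)$. H\"older's inequality
for Schatten norms, followed by the arithmetic-geometric mean inequality,
gives
\begin{equation}
\tr(D_{x_1}\Lambda_{x_1x_2}\cdots D_{x_n}\Lambda_{x_nx_1})
\le\prod_j(\tr D_{x_j}^n)^{1/n}\le\frac1n\sum_j\tr D_{x_j}^n .
\end{equation}
Hence $\tr(D\Lambda)^n\le\omega_n\sum_x\tr D_x^n$. For $n=2$ we use instead
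the identity
\begin{equation}
\tr(D\Lambda)^2=6\sum_x\tr D_x^2
-\sum_{\langle xy\rangle}\tr(D_x-\Lambda_{xy}D_y\Lambda_{yx})^2 .
\end{equation}
By Weyl's inequality, the last trace is at least $(d_x-d_y)^2$, where $d_x$ is
the smaller eigenvalue of $D_x$. Thus, for every gauge configuration,
\begin{equation}
-\ln\det(S-\Lambda)\le-\sum_{x,\pm}\ell_L(s_{x,\pm})
-\frac12\sum_{\langle xy\rangle}(d_x-d_y)^2 .
\label{dia}
\end{equation}

We now choose $s_{x,\pm}=s(w_{x,\pm})+1/N$, so that $d_x=d(q_x)+O(1/N)$. For
$L\ge L_0(N)$ we have $\ell_L(s)\ge\ell(s)-1/N$ for all $s\ge6+1/N$. Since
$\ell$ is increasing, Eqs.~(\ref{jensen}) and (\ref{dia}) give
\begin{equation}
\ln\E_Y\,e^{\cal E}\le CV+\frac N2\sum_{x,\pm}\sigma(w_{x,\pm})
-\frac N4\sum_{\langle xy\rangle}[d(q_x)-d(q_y)]^2 .
\end{equation}
We drop the plaquette term of $H$, which is nonnegative, and include the
potential and the density~(\ref{wishart}). Apart from the gradient term, each
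site then contributes at most $CNe^{NF}(1-q_x^2)^{-3/2}$. Since
$e^{F}\le C(1-q^2)^{1/2}$, Eq.~(\ref{ub}) follows.

\subsection{Lower bound}
\label{lower}

We now show that
\begin{equation}
Z\ge\big(cN^{-4}e^{Nf(J)}\big)^V .
\label{lb}
\end{equation}
Together with Eq.~(\ref{ub}), this proves (A). We may assume that $N$ is
large.

Let $q$ maximize $F(J,\cdot)$. It is bounded away from $1$, since
$F\to-\infty$ there. We restrict the integration to
$|{\bm z}_x\cdot{\bm z}_x-q|\le1/N$ and $|\lambda_{xy}-1|\le1/N$. This region
has measure at least $[cN^{-4}(1-q^2)^{N/2}]^V$, and in it
\begin{equation}
-H=N\gamma q^2V+N\sum_{i=\pm}w_i\sum_{\langle xy\rangle}Y_{x,i}\cdot Y_{y,i}+O(V),
\label{restricted}
\end{equation}
where $Y_{x,\pm}$ are the two rows of $Y_x$.

We apply the Gibbs variational principle to the frames. The trial law is that
of $Y_x=M_x^{-1}G_x$, where $G$ is now a centered Gaussian field with
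\begin{equation}
\E\,G^a_{x,i}G^b_{y,j}=\frac{\delta^{ab}\delta_{ij}}N\,g_i(x-y),\qquad
\tilde g_i(k)=\frac1{w_i[s_i-\varepsilon(k)]} .
\end{equation}
We fix $s_i>6$ by $W_L(s_i)=w_i$, which is possible because $W_L$ diverges at
$s=6$. Then $g_i(0)=1$, and Eq.~(\ref{moments}) still holds. The relative
entropy of $G$ with respect to the independent field of Sec.~\ref{upper}, and
its mean hopping term, are
\begin{equation}
\frac{NV}2\sum_i[\ln w_i+\ell_L(s_i)]\qquad\hbox{and}\qquad
\frac{NV}2\sum_i(s_iw_i-1).
\label{trial}
\end{equation}
Since $\ell_L\le\ell$, the second quantity exceeds the first by at least
$\frac{NV}2\sum_i\sigma(w_i)$.

Passing from $G$ to $Y$ cannot increase the relative entropy. It changes the
mean hopping term by $O(V)$. To see this, let $\eta_x=Y_x-G_x=(1-M_x)Y_x$. We
have $\E(G_{y,i}\,|\,G_x)=g_i(x-y)G_{x,i}$ and $\eta_xG_x^t=M_x-M_x^2$. Hence
\begin{equation}
|\E\,\eta_{x,i}\cdot G_{y,i}|\le1-\nu\le\frac3{2N},\qquad
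|\E\,\eta_{x,i}\cdot\eta_{y,i}|\le\E\tr(M_x-1)^2\le\frac6N .
\end{equation}
Collecting the terms gives Eq.~(\ref{lb}).

\subsection{Order parameters}

We add to $H$ the term $-Nh\sum_x\Theta_x$, with $\Theta=R^{11}+R^{22}$ or
$\Theta=2T^{12}$. The corresponding order parameters $m_R$ and $m_T$ are
defined as $\lim_{h\downarrow0}\lim_{N\to\infty}[f_N(J,h)-f_N(J)]/h$. The
inner limit may be taken as an upper or a lower limit. We show that, if
$F(J,\cdot)$ has a unique maximizer $q$, then
\begin{equation}
m_R=c_++c_-,\qquad m_T=2\sqrt{c_+c_-},\qquad
c_\pm=\frac{\max(w_\pm-J_c,0)}{2J}.
\label{order}
\end{equation}

Let $\hat X$ consist of the first two columns of $X$. Up to the constant
$2/N$, the operator $\Theta$ is the quadratic form $\tr\hat X^t\hat X$ or
$2\det\hat X$. Therefore
$\Theta\le\alpha|\hat X_+|^2+\alpha^{-1}|\hat X_-|^2$, where $\pm$ labels the
eigenvectors of $\Gamma$. Here $\alpha=1$ for $R$, while any $\alpha>0$ is
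allowed for $T$.

For the upper bound, we add $Nh\sum_x\Theta(\Gamma_x^{1/2}G_x)$ to the
exponent in Eq.~(\ref{gauss}). By Eq.~(\ref{moments}), its average over the
$M_x$ equals the source term up to $O(V)$. We choose
\begin{equation}
s_{x,\pm}=\max\{s(w_{x,\pm}),\,6+\alpha^{\pm1}h/J\}+1/N .
\end{equation}
The quadratic form for the first two columns of $\psi$ is then at least $1/N$.
Treating these two columns separately costs at most a factor
$N^2s_{x,+}s_{x,-}\le CN^2/(1-q_x^2)$ per site, which is absorbed as at the
end of Sec.~\ref{upper}. Since $J_c-W(s)\le C\sqrt{s-6}$, the new choice of
$s_{x,\pm}$ raises $F$ by at most $h(\alpha c_++c_-/\alpha)+Ch^{3/2}$. As
$h\to0$, the maximizers of the raised function tend to $q$. The order
parameter is therefore at most $\alpha c_++c_-/\alpha$. For $T$ we then take
the infimum over $\alpha$.

For the lower bound, let $w_i'=\min(w_i,J_c)$, and fix $s_i$ in
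Sec.~\ref{lower} by $W_L(s_i)=w_i'$. Give the entries $G^1_{x,+}$ and
$G^2_{x,-}$ the constant means $(1-w_\pm'/w_\pm)^{1/2}$. The entropy in
Eq.~(\ref{trial}) keeps its form, while $s_iw_i$ is replaced by
$s_iw_i'+6(w_i-w_i')$. The difference of the two terms is still at least
$\frac{NV}2\sum_i\sigma(w_i)$. As $N\to\infty$, we have $M_x\to1$ in mean
square, uniformly in $L$. Thus $Y_x-G_x\to0$ and
$\hat X_x\to{\rm diag}(\sqrt{c_+},\sqrt{c_-})$. This proves
Eq.~(\ref{order}).

\section{Strong-coupling phase diagram for $N=\infty$}
\label{sec3}

\subsection{General arguments}
\label{general}

Let $\rho(w)=-s'(w)$ and $r(w)=w^2\rho(w)$. Both vanish for $w\ge J_c$. For
$w<J_c$ we have $r=I_1^2/I_2$, where $I_n$ is the Brillouin-zone average of
$(s-\varepsilon)^{-n}$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac{d\ln r}{ds}=2\Big(\frac{I_3}{I_2}-\frac{I_2}{I_1}\Big)>0 .
\end{equation}
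In three dimensions $I_2$ diverges at $s=6$. Hence $r$ is continuous, and
decreases strictly from $r(0^+)=1$ to $r(J_c)=0$.

Differentiating Eq.~(\ref{Fdef}), we obtain
\begin{equation}
\partial_qF=2q\,[\gamma-\Omega(J,q)],\qquad
\Omega(J,q)=\frac{J\,[s(w_-)-s(w_+)]}{4q}
=\frac14\int_{-1}^1\frac{r(J(1+qu))}{(1+qu)^2}\,du .
\label{gap}
\end{equation}
Equivalently, $2\Omega/J^2$ is the average $\bar\rho$ of $\rho$ over
$[w_-,w_+]$. We have $\Omega(J,0)=r(J)/2$, and $\Omega\to\infty$ as $q\to1$.
The monotonicity of $r$ gives
\begin{equation}
\frac{r(J)}4\le\Omega(J,q)\le\frac{r(w_-)}{2(1-q^2)} .
\label{Obounds}
\end{equation}

The energy associated with a given $q$ is
\begin{equation}
e(J,q)=\partial_JF=\tfrac12[(1+q)s(w_+)+(1-q)s(w_-)]-1/J .
\label{energy}
\end{equation}
Since $\partial_qe=-2q\,\partial_J\Omega$, it is nondecreasing in $q$, and
strictly increasing where $w_-<J_c$. For $\gamma>0$ every maximizer satisfies
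$w_-<J_c$. Indeed, otherwise $\Omega(J,q)=0$, and $F$ increases to the right
of $q$. For $\gamma>0$, distinct maximizers therefore have distinct values of
both $e$ and $d(q)$. Moreover, Eq.~(\ref{order}) gives $m_T=0$, as expected in
Ref.~\cite{BPV23}.

For $0<\gamma<1/2$ we denote by $J_0<J_c$ the unique solution of
\begin{equation}
r(J_0)=2\gamma .
\label{J0}
\end{equation}
The point $q=0$ is a strict local maximum of $F$ for $J<J_0$, and a strict
local minimum for $J>J_0$.

Finally, suppose that $f$ is twice continuously differentiable. Convexity and
Eq.~(\ref{main}) give
\begin{equation}
\Delta_N(J)\le\frac{f_N(J+\tau)+f_N(J-\tau)-2f_N(J)}\tau
\le C\tau+C\frac{\ln N}{N\tau}.
\label{latent}
\end{equation}
Taking $\tau$ of order $(\ln N/N)^{1/2}$ yields the bound in (C).

\subsection{Behavior for positive $v$}

For $\gamma<0$, Eq.~(\ref{gap}) shows that $q=0$ is the only maximizer. Hence
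\begin{equation}
f(J)=\sigma(J),\qquad m_R=m_T=\max(1-J_c/J,\,0).
\end{equation}
Both tensors condense at $J_c$, and they do so continuously. Since $\sigma''$
is continuous, Eq.~(\ref{latent}) applies. This proves (C) for $\gamma<0$. At
$\gamma=0$ we also have $f=\sigma$, which is the saddle-point value of
Ref.~\cite{PV19}.

\subsection{Behavior for large negative $v$}

Let $\gamma>9/16$. Then $\Omega(J,0)<\gamma$, so every maximizer is positive
and solves $\Omega(J,q)=\gamma$. By Eq.~(\ref{Obounds}), any solution has
$q^2\ge1-1/(2\gamma)>1/9$. The same bound gives
\begin{equation}
\partial_q(q\Omega)=\frac{J^2}4[\rho(w_+)+\rho(w_-)]
\ge\frac{r(w_-)}{4(1-q)^2}\ge\frac{1+q}{2(1-q)}\,\Omega .
\end{equation}
At a solution we therefore have
\begin{equation}
q\,\partial_q\Omega\ge\frac{3q-1}{2(1-q)}\,\gamma>0 .
\end{equation}
Thus the solution $q(J)$ is unique and continuously differentiable, with
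$q'(J)\ge0$. It follows that $f'(J)=e(J,q(J))$ is continuously differentiable,
so Eq.~(\ref{latent}) applies. The function $w_+=J[1+q(J)]$ crosses $J_c$
once, with positive slope. By Eq.~(\ref{order}), $m_R$ vanishes below this
point and grows linearly above it. This completes the proof of (C).

To prove (D), note that $\rho(w)-w^{-2}$ is analytic at $w=0$. There is thus a
$J_1<J_c/2$ such that $\rho$ is strictly convex on $(0,2J_1)$. For $J\le J_1$,
the average $\bar\rho$, and hence $\Omega$, increases strictly with $q$. Let
$r(J_1)/2<\gamma<1/2$, so that $J_0<J_1$. For $J\le J_1$ the maximizer is
unique, and therefore continuous in $J$. It is zero for $J\le J_0$ and
positive for $J>J_0$. Hence $f=\sigma$ below $J_0$ and $f>\sigma$ above it, so
that $f$ is differentiable but not analytic at $J_0$. Both order parameters
vanish up to $J_1$, because $w_+<2J_1<J_c$. On the other hand, $c_+>0$ for
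$J>J_c$. The global symmetry is thus broken at a separate transition.

\subsection{Behavior for small negative $v$}
\label{small}

Let $0<\gamma\le1/7$. In Appendix~\ref{appA} we prove that $\rho''(J_0)<0$.
Hence $\Omega(J_0,q)<\gamma$ for small $q>0$, and $q=0$ is not a maximizer at
$J_0$. By Eq.~(\ref{Obounds}), it is the only maximizer when $r(J)>4\gamma$,
which holds for small $J$. The function $f(J)-F(J,0)$ is continuous, and it is
nondecreasing because $e(J,q)\ge e(J,0)$. It therefore vanishes exactly for
$J\le J_*$, where
\begin{equation}
0<J_*<J_0 .
\end{equation}

Since $\Omega(J_*,0)>\gamma$, there is a $\bar q>0$ such that $F$ decreases
strictly on $[0,\bar q]$ for all $J$ near $J_*$. For $J$ slightly above $J_*$
the maximizers thus exceed $\bar q$. Letting $J\downarrow J_*$, we see that
$F(J_*,\cdot)$ is maximized both at $0$ and at some point larger than
$\bar q$. Let $q_1$ be the smallest positive maximizer. At $J_*$ the energy
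jumps by at least
\begin{equation}
\Delta_*=e(J_*,q_1)-e(J_*,0)>0 .
\label{jump}
\end{equation}

For small $\gamma$ this transition leads directly into the phase with broken
symmetry. In Appendix~\ref{appB} we obtain, for $\gamma\to0$,
\begin{equation}
J_c-J_*\simeq\frac{\gamma}{16\pi^2J_c^2},\qquad
\Delta_*\simeq16\pi^2(J_c-J_*)^2,\qquad
m_R(J_*^+)\simeq\frac{\sqrt{2\pi\zeta}}{J_c}\,(J_c-J_*)^{3/2},
\label{asym}
\end{equation}
where
\begin{equation}
\zeta=\frac{7\pi J_c}{24}-\frac1{16\pi J_c}\approx0.153 .
\label{zeta}
\end{equation}

\section{First-order transitions at finite $N$}
\label{sec4}

\subsection{A criterion for phase coexistence}

A corner of $f$ need not be a corner of $f_N$, because domain walls may round
it. The gradient term in Eq.~(\ref{ub}) allows us to exclude this. Given a
threshold $\bar q\in(0,1)$, we define
\begin{equation}
f_0(J)=\max_{q\le\bar q}F(J,q),\qquad f_1(J)=\max_{q\ge\bar q}F(J,q),
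\end{equation}
and the nonnegative link cost
\begin{equation}
E_J(q,q')=\tfrac16[2f(J)-F(J,q)-F(J,q')]+\tfrac14[d(q)-d(q')]^2 .
\end{equation}
Suppose that there are an interval $I=[J_-,J_+]$ and numbers $b,\tau>0$ such
that
\begin{enumerate}
\item[(i)] $E_J(q,q')\ge b$ for $J\in I$ and $q\le\bar q\le q'$;
\item[(ii)] $f_0(J_-)-f_1(J_-)\ge b$ and $f_1(J_+)-f_0(J_+)\ge b$;
\item[(iii)] $2f(J)-f_0(J+\tau)-f_1(J-\tau)\ge b$ for $J\in I$.
\end{enumerate}
We claim that $f_N$ then has a first-order transition in $I$, provided that
\begin{equation}
Nb\ge C_0\ln N .
\label{cond}
\end{equation}
The constant $C_0$ is uniform when $\gamma$ is bounded, $\bar q$ is bounded
away from $1$, and $I\pm\tau$ lies in a compact subset of $(0,\infty)$.

\subsection{Proof of the criterion}

By Eqs.~(\ref{ub}) and (\ref{lb}), the probability density of the $q_x$
satisfies
\begin{equation}
\frac{\cal Z}Z\le(CN^5)^V\exp\Big[-(N-3)\sum_{\langle xy\rangle}E_J(q_x,q_y)\Big].
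\label{density}
\end{equation}
We say that a site has type 0 if $q_x\le\bar q$, and type 1 otherwise. A link
is mixed if its ends have different types. An elementary cube is bad if it
contains a mixed link.

The Gibbs measure is reflection positive with respect to the lattice planes of
sites. Indeed, once the variables in a pair of opposite planes are fixed, the
two halves of the torus are independent, and their laws are mirror images of
each other. The chessboard estimate~\cite{FILS78} then states that any $n$
given cubes are all bad with probability at most $\epsilon^n$, where
$\epsilon^V$ is the probability that every cube is bad. If every cube is bad,
there are at least $V/4$ mixed links. Hence, by (i) and Eq.~(\ref{density}),
\begin{equation}
\epsilon\le CN^5e^{-(N-3)b/4},\qquad J\in I .
\end{equation}
Assigning three links to each cube, we find that any $n$ given links are all
mixed with probability at most $\epsilon^{n/3}$.

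The plaquettes dual to the mixed links form closed surfaces. If two sites have
different types, then some connected surface either encloses one of them or
has at least $L/2$ plaquettes. There are at most $C^n$ connected surfaces of
size $n<L/2$ that enclose a given site, and at most $VC^n$ of size $n$ in
total. The probability that two given sites have different types is therefore
at most
\begin{equation}
2\sum_{n\ge6}(C\epsilon^{1/3})^n+V\sum_{n\ge L/2}(C\epsilon^{1/3})^n\le N^{-2},
\end{equation}
if $C_0$ and $L$ are large enough.

Let $\phi$ be the fraction of sites of type 1. The last bound gives
$\langle\phi(1-\phi)\rangle\le N^{-2}/2$. By Markov's inequality, the events
\begin{equation}
{\cal A}_0=\{\phi\le1/N\},\qquad{\cal A}_1=\{\phi\ge1-1/N\}
\end{equation}
have total probability at least $3/4$ for every $J\in I$. By (ii) and
Eq.~(\ref{density}), the probability of ${\cal A}_1$ at $J_-$ and that of
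${\cal A}_0$ at $J_+$ vanish as $L\to\infty$. By continuity, there is a
$J_L\in I$ at which both events have probability at least $3/8$. Along a
subsequence, $J_L$ converges to some $J_t\in I$.

It remains to show that the two events have different energies. Let $Z_i(J)$
be the partition function restricted to ${\cal A}_i$. Equation~(\ref{ub})
gives
\begin{equation}
\frac{\ln Z_i(J)}{NV}\le f_i(J)+C\frac{\ln N}N .
\end{equation}
Since $\ln Z_0$ is convex in $J$, for every small $\tau'>0$ we have
\begin{equation}
\ln Z(J_L-\tau')\ge\ln Z_0(J_L-\tau')\ge
\ln Z_0(J_L)-\frac{\tau'}\tau\,[\ln Z_0(J_L+\tau)-\ln Z_0(J_L)].
\end{equation}
We use $Z_0(J_L)\ge\frac38Z(J_L)$, and let first $L\to\infty$ and then
$\tau'\to0$. This gives
\begin{equation}
\tau f_N'(J_t^-)\le f_0(J_t+\tau)-f_N(J_t)+C\ln N/N .
\end{equation}
In the same way, $\tau f_N'(J_t^+)\ge f_N(J_t)-f_1(J_t-\tau)-C\ln N/N$. With
Eq.~(\ref{main}), we conclude that
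\begin{equation}
\tau\,\Delta_N(J_t)\ge2f(J_t)-f_0(J_t+\tau)-f_1(J_t-\tau)-C\frac{\ln N}N .
\label{final}
\end{equation}
By (iii) and Eq.~(\ref{cond}), the right-hand side is at least $b/2$. This
proves the claim.

\subsection{Application to small negative $v$}

Fix $\gamma\in(0,1/7]$, and take $J_*$ and $\bar q$ from Sec.~\ref{small}. The
cost $E_{J_*}(q,q')$ can vanish only if $q$ and $q'$ are maximizers with
$d(q)=d(q')$. By Sec.~\ref{general}, this forces $q=q'$. For
$q\le\bar q\le q'$ that is impossible, because $\bar q$ is not a maximizer.
Since $E_J\to\infty$ as $q'\to1$, compactness gives (i) on a neighborhood of
$J_*$.

At $J_*$ we have $f_0=f_1=f$. The derivative of $f_0$ is $e(J_*,0)$. The
one-sided derivatives of $f_1$ are values of $e(J_*,q)$ at positive
maximizers, so they are at least $e(J_*,q_1)$. Thus $f_1-f_0$ changes sign at
$J_*$, and
\begin{equation}
2f(J_*)-f_0(J_*+\tau)-f_1(J_*-\tau)\ge\tau\Delta_*+o(\tau).
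\end{equation}
Conditions (i)--(iii) follow by choosing first $\tau$, then $I$, and then $b$
small enough. If we let $I$ and $\tau$ shrink slowly as $N$ grows,
Eq.~(\ref{final}) gives transition points with
\begin{equation}
J_t\to J_*,\qquad\liminf_{N\to\infty}\Delta_N(J_t)\ge\Delta_*>0 .
\end{equation}

Appendix~\ref{appB} shows that (i)--(iii) hold with $b=c\gamma^4$ for all
$\gamma$ below some $\gamma_0>0$. A change of $\gamma$ changes $F$ by at most
the same amount, and leaves $d$ unchanged. The conditions are therefore stable
under small changes of $\gamma$, and finitely many choices of
$(\bar q,I,\tau,b)$ cover $[\gamma_0,1/7]$. We may thus take $b=c\gamma^4$ on
all of $(0,1/7]$. Equation~(\ref{cond}) becomes $\gamma\ge K(\ln N/N)^{1/4}$,
which completes the proof of (B).

\section{Conclusions}
\label{sec5}

We have reduced the large-$N$ thermodynamics of the $SO(N)$-symmetric lattice
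AH model to the maximization of the explicit function~(\ref{Fdef}) of one
variable. The bound behind this reduction holds for every gauge configuration
and every profile of the pair amplitude. It also controls the cost of domain
walls, which allowed us to prove a first-order transition at finite $N$ in the
window~(\ref{window}).

The tensors that condense are those identified in Refs.~\cite{BPV23,BPV24}:
$R$ alone for $v<0$, and both $R$ and $T$ for $v>0$. This pattern, however,
does not fix the order of the $N=\infty$ transition. The tensor $R$ condenses
discontinuously for small negative $v/N$, and continuously for $v/N<-9/16$,
although the cubic invariant is present in both cases. In the second case the
order develops from a paired state. By analogy with Refs.~\cite{Z2}, we expect
this state to have ${\mathbb Z}_2$ topological order, which an LGW theory for
$R$ cannot describe. We have not proved this interpretation.

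Our results have some limits. We have not estimated $K$, so they do not reach
the values of $N$ simulated in Refs.~\cite{BPV24,PV20}. The order parameters
are computed with $N\to\infty$ taken first, and we do not prove long-range
order at finite $N$. In the regimes of statement (C), we bound the finite-$N$
latent heat without showing that it vanishes. Finally, for
$1/7<\gamma\le9/16$ the free energy is given by Eq.~(\ref{main}), but we have
not located the points where the transitions change their nature.

\appendix

\section{The lattice Green function near the band edge}
\label{appA}

We prove that $\rho''(J_0)<0$ for $0<\gamma\le1/7$. Let $p=(s^2-4)(s^2-36)$
and $Q=s^2-8$. In our variables, Joyce's differential equation for the
simple-cubic Green function~\cite{Joyce} reads
\begin{equation}
pW'''+\tfrac32p'W''+(7s^2-48)W'+sW=0 .
\label{ode}
\end{equation}
The left-hand side, multiplied by $2W$, is the derivative of
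$p(2WW''-W'^2)+p'WW'+QW^2$. This expression tends to zero as $s\to\infty$, so
it vanishes identically. For $U=-\sqrt p\,W'/W>0$ we obtain
\begin{equation}
U'=\frac{U^2+Q}{2\sqrt p},\qquad U(6)=\frac{\sqrt{384}}{8\pi J_c}=3.085\ldots
\label{riccati}
\end{equation}
The initial value follows from $W'\simeq-1/(8\pi\sqrt{s-6})$.

Differentiation of the inverse function gives
$\rho''=(3W''^2-W'W''')/|W'|^5$. Eliminating $W''$ and $W'''$ with the two
differential relations, we find
\begin{equation}
\frac{p^2(3W''^2-W'W''')}{UW^2}=\frac{3(Q-U^2)^2}{4U}+(7s^2-48)U-s\sqrt p
-\frac{3p'}{4\sqrt p}\,(Q-U^2).
\label{sign}
\end{equation}

For $6<s\le6.05$ we have $p\ge384(s-6)$, and hence
$\int_6^sds'/(2\sqrt p)\le0.01142$. In the same range $28\le Q\le28.61$,
$7s^2-48\le208.3$, and $p'/\sqrt p\ge384/4.44>86.4$. As long as $U\le3.6$,
Eq.~(\ref{riccati}) gives
\begin{equation}
U\le3.09+(3.6^2+28.61)\times0.01142<3.57 .
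\end{equation}
Therefore $3.08\le U\le3.57$ and $15.25\le Q-U^2\le19.13$ on the whole range.
The right-hand side of Eq.~(\ref{sign}) is then at most $90+744-988<0$. Thus
$\rho''<0$ on $[W(6.05),J_c)$.

At $s=6.05$ we have $\ln(J_c/W)\le2\times3.57\times0.01142$, so that
$W\ge0.232$. At this point
\begin{equation}
r=\frac{W\sqrt p}U\ge\frac{0.232\times4.43}{3.57}>\frac27 .
\end{equation}
Since $r$ is decreasing, $J_0>W(6.05)$ for $\gamma\le1/7$. Hence
$\rho''(J_0)<0$.

Equation~(\ref{riccati}) is regular in the variable $m=\sqrt{s-6}$, so $U$ and
$W$ are analytic in $m$ at $m=0$. Integrating $W'/W=-U/\sqrt p$ to second
order gives $W=J_c-(m+\zeta m^2)/(4\pi)+O(m^3)$. Here
$\zeta=\pi J_c[28-U(6)^2]/96$, which is the constant~(\ref{zeta}). Inverting
this series, we obtain, for $\delta\ge0$,
\begin{equation}
\rho(J_c-\delta)=A\delta-B\delta^2+O(\delta^3),\qquad
A=32\pi^2,\quad B=384\pi^3\zeta .
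\label{rhoexp}
\end{equation}

\section{The limit of small $\gamma$}
\label{appB}

Let $\delta_0=J_c-J_0$. By Eqs.~(\ref{J0}) and (\ref{rhoexp}),
$\delta_0\simeq2\gamma/(AJ_c^2)$. We set
\begin{equation}
J=J_0-y\delta_0^2,\qquad\delta=J_c-J,\qquad t=Jq=x\delta_0,
\end{equation}
with $y$ in a small fixed neighborhood of $y_*=B/(6A)$. All error terms below
refer to $\gamma\to0$ and are uniform in $y$. Equation~(\ref{gap}) becomes
$\partial_tF=t\,(2\gamma/J^2-\bar\rho)$, and
$2\gamma/J^2=\rho(J)-Ay\delta_0^2+O(\delta_0^3)$. From Eq.~(\ref{rhoexp}),
\begin{equation}
\bar\rho=\begin{cases}
\rho(J)-Bt^2/3+O(\delta^3), & t\le\delta,\\[1mm]
A\delta+\dfrac{A(t-\delta)^2}{4t}-\dfrac{B(t+\delta)^3}{6t}+O(t^3), &
\delta<t\le t_0,
\end{cases}
\end{equation}
where $t_0$ is a small constant.

In the second range, $\partial_tF\le Ct^3-A(t-\delta)^2/4$. This is negative
for $t>\delta+C_1\delta^{3/2}$, if $C_1$ is large and $t_0$ is small. For
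$t>t_0$, the average $\bar\rho$ is bounded below by a positive constant, so
$\partial_tF<0$ there as well. For $t\le\delta+C_1\delta^{3/2}$ we have
\begin{equation}
\partial_tF=t\Big[-Ay\delta_0^2+\frac{Bt^2}3
-\frac{A\max(t-\delta,0)^2}{4t}+o(\delta_0^2)\Big].
\label{dF}
\end{equation}
Between $\delta$ and $\delta+C_1\delta^{3/2}$, the function $F$ changes only
by $O(\delta_0^{9/2})$. Integration therefore gives
\begin{equation}
F(J,q)-\sigma(J)\le\delta_0^4\,[\Psi_y(\min(x,1))+o(1)],\qquad
\Psi_y(x)=-\frac{Ay}2x^2+\frac B{12}x^4,
\label{scaling}
\end{equation}
with equality for $x\le1$.

Note that $\Psi_{y_*}(x)=-Bx^2(1-x^2)/12$ and $\Psi_y(1)=A(y_*-y)/2$. Hence
$J_*$ corresponds to $y=y_*+o(1)$, and the positive maximizers at $J_*$ have
$x=1+o(1)$. At such a maximizer, Eq.~(\ref{dF}) gives $t>\delta$ and
$(t-\delta)^2\simeq2B\delta^3/(3A)=8\pi\zeta\delta^3$. The order parameter is
$m_R=(t-\delta)/(2J)$, and Eq.~(\ref{energy}) gives
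$\Delta_*\simeq A\delta^2/2$. This proves Eq.~(\ref{asym}).

We finally verify (i)--(iii). We take $\bar q=\delta_0/(2J_c)$, which
corresponds to $x=1/2+o(1)$. We also take $I=\{|y-y_*|\le a\}$ and
$\tau=a\delta_0^2$, with $a$ a small constant. Equation~(\ref{scaling}) gives
\begin{equation}
f_0=\sigma(J)+o(\delta_0^4),\qquad
f_1=\sigma(J)+\delta_0^4\,[A(y_*-y)/2+o(1)].
\end{equation}
The two differences in (ii) thus equal $\delta_0^4[Aa/2+o(1)]$. Since
$2f\ge f_0+f_1$ and $\sigma''$ is bounded near $J_c$, the left-hand side of
(iii) is at least $\delta_0^4[Aa/2-Ca^2+o(1)]$.

For (i), let $x$ and $x'$ correspond to $q\le\bar q\le q'$. If either lies in
$[1/4,3/4]$, then $f-F\ge c\delta_0^4$ at that point, by Eq.~(\ref{scaling}).
Otherwise $x<1/4$ and $x'>3/4$. The function $d$ is monotonic, and
$s(w_-)-6\simeq A\delta_0^2(1+x)^2/2$ for $x\le1$. Hence
$|d(q)-d(q')|\ge c\delta_0^2$. All three conditions therefore hold with
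$b=c\gamma^4$.

\end{document}
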